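\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp smoothing for Laplacians on smooth distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_H$ be the Laplacian of a smooth distribution $H$ on a compact manifold, and let $\mathcal F$ be the module spanned by the iterated brackets of $H$. Kordyukov showed that Schwartz functions of $\Delta_H$ are smoothing along $\mathcal F$ when $\mathcal F$ is finitely generated. With no assumption on $\mathcal F$, we prove that $(1+\Delta_H)^{-\alpha}$ gains $k$ derivatives along $\mathcal F$ if and only if every element of $\mathcal F$ is a combination, with bounded coefficients, of brackets of length at most $2\alpha/k$. Finite generation with bounded coefficients is also necessary and sufficient for the Kusuoka--Stroock estimates of the heat semigroup. For every distribution, smoothing along $\mathcal F$ holds up to an arbitrarily small loss of ordinary derivatives, and in general this loss cannot be removed. The proofs use a two-parameter family of Riemannian metrics and an induction on scales.
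\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Our aim is to determine which smooth distributions have a Laplacian that gains derivatives in all bracket directions, and to compute the gain exactly.

Let $M$ be a closed manifold of dimension $n$ with a smooth positive density $\mu$. We write $\|\cdot\|$ for the norm of $L^2=L^2(M,\mu)$. Let $X_1,\ldots,X_m$ be smooth real vector fields, not all zero. Let $H$ be the $C^\infty(M)$-module they span, and put
\[
\Delta_H=\sum_{j=1}^mX_j^*X_j .
\]
The Laplacian $d_H^*d_H$ that Kordyukov \cite{K} attaches to a subbundle of $TM$ with a fiber metric has this form. To see this, multiply local orthonormal frames by cut-off functions $\phi_i$ with $\sum\phi_i^2=1$. The same applies to the Laplacians of distributions of non-constant rank \cite{AK}. By Chernoff's theorem \cite{Ch}, $\Delta_H$ is essentially self-adjoint on $C^\infty(M)$, and we use the same symbol for its closure.

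For a word $I=(i_1,\ldots,i_k)$ of length $|I|=k$, put
\[
X_I=X_{i_1}\cdots X_{i_k},\qquad X_{[I]}=[X_{i_1},[X_{i_2},\ldots,X_{i_k}]\ldots].
\]
Let $\mathcal F$ be the $C^\infty(M)$-module spanned by all the $X_{[I]}$. Let $\Diff^k(\mathcal F)$ be the span of the operators $fY_1\cdots Y_j$ with $f\in C^\infty(M)$, $Y_i\in\mathcal F$ and $j\le k$. The longitudinal Sobolev space $H^k(\mathcal F)$ consists of the $u\in L^2$ such that $Pu\in L^2$ for all $P\in\Diff^k(\mathcal F)$.

Suppose for a moment that $\mathcal F$ is finitely generated, that is, a singular foliation. The calculus of Androulidakis and Skandalis \cite{AS} then extends these spaces to a scale $H^s(\mathcal F)$, $s\in\mathbb R$. Kordyukov \cite[Theorems 2.1 and 1.2]{K} proved that, for some $\epsilon>0$ and all $s$,
\begin{equation}\label{e:K}
\|u\|_{H^{s+\epsilon}(\mathcal F)}\le C_s\bigl(\|\Delta_Hu\|_{H^s(\mathcal F)}+\|u\|_{H^s(\mathcal F)}\bigr),\qquad u\in C^\infty(M),
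\end{equation}
and deduced that $\varphi(\Delta_H)$ is smoothing in this scale for $\varphi\in\mathcal S(\mathbb R)$. We replace his hypothesis by a weaker one.

\begin{definition}
The \emph{type} $r(H)\in\{1,2,\ldots,\infty\}$ is the infimum of the integers $r$ with the following property: for each $Y\in\mathcal F$ there is a constant $C_Y$ such that
\begin{equation}\label{e:type}
\langle\xi,Y\rangle^2\le C_Y\sum_{1\le|J|\le r}\langle\xi,X_{[J]}\rangle^2,\qquad \xi\in T^*M.
\end{equation}
\end{definition}

Condition \eqref{e:type} says that $Y=\sum_{|J|\le r}c_JX_{[J]}$ with bounded functions $c_J$, which may be discontinuous. The type depends only on the module $H$. It is finite if $\mathcal F$ is a singular foliation, and the converse is false (Section~\ref{s:examples}). Our main result is the following.

\begin{theorem}\label{t:main}
Let $k\ge1$ be an integer and let $\alpha\ge0$. The following are equivalent:
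\begin{enumerate}
\item $\varphi(\Delta_H)$ maps $L^2$ into $H^k(\mathcal F)$ for every Borel function $\varphi$ such that $(1+\lambda)^\alpha\varphi(\lambda)$ is bounded on $[0,\infty)$;
\item $r(H)\le 2\alpha/k$.
\end{enumerate}
Moreover, if $r=r(H)<\infty$, $P\in\Diff^k(\mathcal F)$ and $Q\in\Diff^l(\mathcal F)$, then
\begin{equation}\label{e:two}
\|P\varphi(\Delta_H)Q\|_{L^2\to L^2}\le C_{P,Q}\,\sup_{\lambda\ge0}\,(1+\lambda)^{r(k+l)/2}|\varphi(\lambda)|.
\end{equation}
\end{theorem}

\begin{corollary}\label{c:sharp}
Let $\mathcal F$ be a singular foliation and let $\epsilon>0$. Then \eqref{e:K} holds for all $s$ if and only if $\epsilon\le2/r(H)$.
\end{corollary}

Finite type also characterizes the scale-invariant derivative estimates for the heat semigroup. These estimates allow the order of a bracket to grow with its length, so Theorem~\ref{t:main} does not give their necessity.

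\begin{theorem}\label{t:heat}
The type of $H$ is finite if and only if, for every word $I$ and all $1\le p\le\infty$,
\begin{equation}\label{e:KS}
\|X_Ie^{-t\Delta_H}u\|_{L^p}\le C_I\,t^{-|I|/2}\|u\|_{L^p},\qquad 0<t\le1,\quad u\in C^\infty(M).
\end{equation}
\end{theorem}

Our last result has no hypothesis on $H$. Here $H^s(M)$ is the ordinary Sobolev space.

\begin{theorem}\label{t:all}
For every $H$, every $\varphi\in\mathcal S(\mathbb R)$, all $P,Q\in\bigcup_k\Diff^k(\mathcal F)$ and every $\epsilon>0$, the operator $P\varphi(\Delta_H)Q$ is bounded from $H^\epsilon(M)$ to $H^{-\epsilon}(M)$. For a certain rank two subbundle of $T\mathbb T^4$, this is false with $\epsilon=0$.
\end{theorem}

We now compare these statements with earlier work. For bracket-generating $H$, the optimal gain is due to Rothschild and Stein \cite{RS}. Subellipticity in the ordinary Sobolev scale was characterized by Fefferman and Phong \cite{FP}. The general theory of maximal hypoellipticity in \cite{AMY} also assumes the bracket-generating condition.

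For finitely generated $\mathcal F$, Androulidakis and Kordyukov extended \eqref{e:K} to non-constant rank \cite{AK} and studied $\Delta_H$ as a $C^*$-algebra multiplier \cite{AK2}. In probability, finite generation is called the UFG condition. Under it, the estimates \eqref{e:KS} are due to Kusuoka and Stroock \cite{KS} and Kusuoka \cite{Kus}, who work on $\mathbb R^n$ and allow a drift; see \cite{CCDO} for later work. Street \cite{St2} developed Sobolev spaces and comparison theorems for finitely generated families. Montanari and Morbidelli \cite{MM} proved ball-box and Poincar\'e inequalities under an involutivity condition related to \eqref{e:type}.

All these results along $\mathcal F$ start from a finiteness assumption. To our knowledge, the necessity statements in Theorems~\ref{t:main} and~\ref{t:heat} are new, as are sufficiency under \eqref{e:type} alone and Theorem~\ref{t:all}. We do not assert that smoothing for Schwartz functions alone forces finite type. We also leave open whether \eqref{e:KS} for $p=2$ alone does.

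Section~\ref{s:proofs} formulates the a priori estimates and their converses, and derives the results above from them. Section~\ref{s:prelim} introduces the auxiliary metrics and their charts, and gives examples. The theorems of Section~\ref{s:proofs} are proved in Section~\ref{s:estimates}.

\section{Longitudinal estimates and proofs of main results}\label{s:proofs}

For a finite family $U$ of vector fields, put $\|u\|^U_{k,p}=\sum_{|I|\le k}\|U_Iu\|_{L^p}$, the empty word included. We omit $U$ when $U=(X_1,\ldots,X_m)$. In the next four theorems, $u$ ranges over $C^\infty(M)$.

\begin{theorem}\label{t:suff}
Suppose that $r=r(H)<\infty$. Then \eqref{e:KS} holds. Moreover, for $k\ge0$, $1<p<\infty$ and $P\in\Diff^k(\mathcal F)$,
\begin{gather}
\|u\|_{k+2,p}\le C\bigl(\|\Delta_Hu\|_{k,p}+\|u\|_{L^p}\bigr),\label{e:max}\\
\|Pu\|_{L^p}\le C\|u\|_{kr,p}.\label{e:P}
\end{gather}
\end{theorem}

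\begin{theorem}\label{t:nec1}
Let $s\ge0$. If $\|Yu\|\le C_Y\|(1+\Delta_H)^{s/2}u\|$ for every $Y\in\mathcal F$, then $r(H)\le s$.
\end{theorem}

\begin{theorem}\label{t:nec2}
If \eqref{e:KS} holds for all $I$ with $p=1$ and $p=\infty$, then $r(H)<\infty$.
\end{theorem}

\begin{theorem}\label{t:loss}
For every $H$, $k\ge0$ and $\epsilon>0$,
\[
\sum_{|I|\le k}\|X_Iu\|_{H^{-\epsilon}(M)}\le C\|(1+\Delta_H)^{k/2}u\|.
\]
\end{theorem}

To deduce the main results we use two facts. First, $C^\infty(M)$ is a core for every positive power of $1+\Delta_H$, by \cite{Ch}. Second, we have the Heinz inequality: if $A,B\ge0$ are self-adjoint and $\|Au\|\le\|Bu\|$ on a core of $B$ contained in $\Dom A$, then $\|A^\theta u\|\le\|B^\theta u\|$ for $0\le\theta\le1$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $r=r(H)<\infty$. The inequality $\|u\|_{j,2}\le C\|(1+\Delta_H)^{j/2}u\|$ is immediate for $j=0,1$. By \eqref{e:max} and induction it holds for all $j$. So by \eqref{e:P}, the operators $P(1+\Delta_H)^{-kr/2}$ and $Q^*(1+\Delta_H)^{-lr/2}$ are bounded on $L^2$. This gives \eqref{e:two}, and shows that (2) implies (1).

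Assume (1), and let $Y\in\mathcal F$. The operator $T=i(Y+\frac12\dv_\mu Y)$ is essentially self-adjoint on $C^\infty(M)$, and $T^k\in\Diff^k(\mathcal F)$. By the closed graph theorem, $\|T^ku\|\le C\|(1+\Delta_H)^\alpha u\|$. The Heinz inequality gives $\|Tu\|\le C\|(1+\Delta_H)^{\alpha/k}u\|$. Now apply Theorem~\ref{t:nec1} with $s=2\alpha/k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
Let $r=r(H)$. The norm of $H^{2/r}(\mathcal F)$ is the graph norm of a self-adjoint longitudinally elliptic operator $\Lambda$ of order $2/r$ \cite[Section 3.5]{K}. By Theorem~\ref{t:main},
\[
\|\Lambda^ru\|\le C\|u\|_{H^2(\mathcal F)}\le C'\|(1+\Delta_H)^ru\|.
\]
The Heinz inequality gives \eqref{e:K} with $s=0$ and $\epsilon=2/r$. The passage from $s=0$ to arbitrary $s$ in \cite[Section 4]{K} and \cite{AK} does not change $\epsilon$.

Conversely, iterating \eqref{e:K} shows that $\Dom\Delta_H^N\subset H^{N\epsilon}(\mathcal F)$ for every $N$. Hence $r\lfloor N\epsilon\rfloor\le2N$ by Theorem~\ref{t:main}. Let $N\to\infty$.
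\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:heat} and~\ref{t:all}]
Theorem~\ref{t:heat} follows from Theorems~\ref{t:suff} and~\ref{t:nec2}.

In Theorem~\ref{t:all}, $P$ and $Q^*$ are finite $C^\infty(M)$-combinations of the $X_I$. By Theorem~\ref{t:loss}, for large $N$ the operators $P(1+\Delta_H)^{-N}$ and $Q^*(1+\Delta_H)^{-N}$ are bounded from $L^2$ to $H^{-\epsilon}(M)$. Take the adjoint of the second one, and use that $(1+\lambda)^{2N}\varphi(\lambda)$ is bounded. The counterexample for $\epsilon=0$ is Example~3 in Section~\ref{s:examples}.
\end{proof}

\section{Preliminaries}\label{s:prelim}

\subsection{Semigroups and flows}\label{s:flows}
We use the following standard facts. The semigroup $e^{-t\Delta_H}$ preserves positivity and integrals, and is contractive on every $L^p$. For smooth $f$, the function $e^{-t\Delta_H}f$ is smooth on $[0,\infty)\times M$, and
\begin{equation}\label{e:C1}
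\|e^{-t\Delta_H}f\|_{C^1(M)}\le C\|f\|_{C^1(M)},\qquad 0\le t\le1.
\end{equation}
These facts need no bracket condition; they follow from the representation of the semigroup by a stochastic flow \cite{Kun}.

We write $e^{sZ}$ for the flow of a vector field $Z$. Fix an embedding of $M$ in a Euclidean space, with norm $|\cdot|$. If $Z$, as a map into that space, has Lipschitz constant $\ell\le1$, then
\begin{equation}\label{e:flow}
|e^Zx-x-Z(x)|\le\ell\,|Z(x)|.
\end{equation}
Indeed, Gronwall's inequality gives $|Z(e^{sZ}x)-Z(x)|\le(e^{\ell s}-1)|Z(x)|$, and we integrate over $0\le s\le 1$. In particular, if $\ell<1$, every fixed point of $e^Z$ is a zero of $Z$ (compare Yorke \cite{Y}).

\subsection{Metrics and charts}\label{s:charts}
Let $W=(W_1,\ldots,W_q)$ be smooth vector fields spanning $TM$. Let $G=G_W$ be the Riemannian metric whose dual norm is given by $|\xi|_G^2=\sum_j\langle\xi,W_j\rangle^2$. For every tangent vector $Z$ and every $w\in\mathbb R^q$,
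\begin{equation}\label{e:frame}
Z=\sum_jG(Z,W_j)W_j,\qquad |Z|_G^2=\sum_jG(Z,W_j)^2,\qquad \Bigl|\sum_jw_jW_j\Bigr|_G\le|w|.
\end{equation}
Differentiating $G^{-1}=\sum W_j\otimes W_j$ along a vector field $Y$ gives
\begin{multline}\label{e:Lie}
(\mathcal L_YG)(Z,Z')=Y\bigl(G(Z,Z')\bigr)-G([Y,Z],Z')-G(Z,[Y,Z'])\\
=-\sum_j\bigl(G([Y,W_j],Z)\,G(W_j,Z')+G(W_j,Z)\,G([Y,W_j],Z')\bigr).
\end{multline}
Let $V=d\mu/d\mathrm{vol}_G$. We write $B_G(x,\eta)$ for balls of $G$, and $B_\eta$ for the ball of radius $\eta$ about $0$ in $\mathbb R^n$.

\begin{definition}
A collection of such families $W$, with $q$ fixed, is \emph{$l$-bounded} if the $W_j$ lie in a bounded subset of $C^\infty(M,TM)$, and the iterated brackets of at most $l$ members of $W$ have uniformly bounded $G_W$-length. It is \emph{$\infty$-bounded} if it is $l$-bounded for every $l$.
\end{definition}

Let $Z,Z'$ be brackets of at most $j$ members of $W$. Repeated use of \eqref{e:Lie} shows that, in an $l$-bounded collection,
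\begin{equation}\label{e:coef}
|W_I\,G(Z,Z')|\le C\qquad\text{if } |I|+j\le l.
\end{equation}

The next lemma is a version of the scaling charts of Nagel, Stein and Wainger \cite{NSW}. Its proof follows Tao and Wright \cite{TW} and Street \cite{St1}. We include it because we have only pointwise bounds, on finitely many brackets.

\begin{lemma}\label{l:chart}
Let $k\ge2$, and consider a $(k+2)$-bounded collection. There are $\eta\in(0,1)$ and $C$ with the following property. For each $W$ and $x\in M$, one can renumber $W$ so that
\[
\Psi_x(v)=e^{Z_v}x,\qquad Z_v=v_1W_1+\dots+v_nW_n,
\]
is an embedding of $B_\eta$. On $B_\eta$, the $C^k$ norms of $\Psi_x^*W_j$ and $\Psi_x^*G$ are at most $C$, and
\[
C^{-1}|dv|^2\le\Psi_x^*G\le C|dv|^2,\qquad C^{-1}V(x)\,dv\le\Psi_x^*\mu\le CV(x)\,dv.
\]
Also $|d\log V|_G\le C$. The radius $\eta$ depends only on the bounds used for $k=2$.
\end{lemma}

\begin{proof}
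By \eqref{e:frame} and the Cauchy--Binet formula, we can arrange that $|W_1\wedge\dots\wedge W_n|_G^2\ge\binom qn^{-1}$ at $x$. Write $\Psi=\Psi_x$, and put $c_{ij}^l=G([W_i,W_j],W_l)$. For $|v|<1$ and $i\le n$, solve the linear system
\[
\partial_tb_{il}=\delta_{il}-\sum_{i'\le n}\sum_{j\le q}v_{i'}\,b_{ij}\,c^l_{i'j}(\Psi(tv)),\qquad b_{il}(0,v)=0.
\]
Then $\sum_lb_{il}(t,v)W_l(\Psi(tv))$ satisfies the same variational equation as $\partial_{v_i}(e^{tZ_v}x)$. So, with $a_{il}(v)=b_{il}(1,v)$,
\begin{equation}\label{e:a}
\partial_{v_i}(f\circ\Psi)=\sum_la_{il}\,(W_lf)\circ\Psi .
\end{equation}
The matrix $a$ is bounded. Suppose it is bounded in $C^j$ for some $j<k$. By \eqref{e:a} and \eqref{e:coef}, the functions $c\circ\Psi$ are bounded in $C^{j+1}$. By the linear system, so is $a$. Hence $a$, the functions $G(W_j,W_l)\circ\Psi$, and $\Psi^*G$ are bounded in $C^k$.

At $v=0$ the determinant of $\Psi^*G$ is at least $\binom qn^{-1}$. So $\Psi^*G$ is uniformly positive on a ball of fixed radius, and $\Psi$ is a local diffeomorphism there. The fields $\widehat W_j=\Psi^*W_j$ are bounded in $C^k$ there, because their inner products with the $\partial_{v_i}$ are.

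It remains to prove injectivity and the bounds on $V$. We have $\widehat W_i(0)=\partial_{v_i}$ for $i\le n$. By the inverse function theorem, for small $\eta$ any $v,v'\in B_\eta$ satisfy $v'=\exp(\sum_{i\le n}w_i\widehat W_i)v$ with $|w|\le C\eta$. If $\Psi(v)=\Psi(v')=y$, then $e^{Z_w}y=y$. For small $\eta$, \eqref{e:flow} gives $Z_w(y)=0$. Since $W_1,\ldots,W_n$ are independent at $y$, we get $w=0$ and $v=v'$.

Finally, $W_j\log V=\dv_\mu W_j-\dv_GW_j$. The first term is bounded by hypothesis, and the second is bounded in the charts. This gives the assertions on $V$ and $\mu$.
\end{proof}

We record some consequences, all with uniform constants. For $\eta'\le\eta$,
\begin{equation}\label{e:balls}
B_G(x,\eta'/C)\subset\Psi_x(B_{\eta'})\subset B_G(x,C\eta').
\end{equation}
The curvature of $G$ is bounded, so the Bishop--Gromov theorem applies. It gives $\mathrm{vol}_GB_G(x,d)\le Ce^{Cd}$. Applied to a maximal separated set, it also gives a cover of $M$ by sets $\Psi_{x_i}(B_{\eta/2})$ such that the sets $\Psi_{x_i}(B_\eta)$ have bounded overlap. If $k\ge n$, the Sobolev inequality in $B_\eta$ and \eqref{e:a} give
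\begin{equation}\label{e:Sob}
|f(x)|\le CV(x)^{-1/2}\|f\|^W_{n,2}.
\end{equation}
Let $\xi\in T_x^*M$ with $|\xi|_G=1$. Multiplying a linear function of $v$ by a fixed cut-off, we obtain a real $\psi\in C^\infty(M)$ with
\begin{equation}\label{e:test}
d\psi(x)=\xi,\qquad |W_I\psi|\le C\quad(|I|\le k),\qquad \mu(\supp\psi)\le CV(x).
\end{equation}

\subsection{A two-parameter family}\label{s:family}
Fix finitely many smooth vector fields $E_i$ spanning $TM$, and put $\Delta_E=\sum E_i^*E_i$. Fix an integer $r\ge1$. For $\delta,h\in(0,1]$, let $W(\delta,h)$ be the family consisting of
\[
\delta^{|J|}X_{[J]}\quad(1\le|J|\le r)\qquad\text{and}\qquad hE_i .
\]
Let $G=G_{\delta,h}$ be its metric. The fields $hE_i$ make the metric nondegenerate, so we never need leaves, which $\mathcal F$ may not have. For $R>r$, put
\[
\beta_R(\delta,h)=\max_{r<|I|\le R}\ \sup_M\ \bigl|\delta^{|I|}X_{[I]}\bigr|_G .
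\]
Every fixed smooth vector field $Z$ satisfies
\begin{equation}\label{e:hZ}
|hZ|_G\le C_Z .
\end{equation}

\begin{lemma}\label{l:bounded}
If $R\ge lr$ and $\beta_R$ is bounded on a set of pairs $(\delta,h)$, then the corresponding families $W(\delta,h)$ form an $l$-bounded collection.
\end{lemma}

\begin{proof}
A bracket that involves some $hE_i$ is covered by \eqref{e:hZ}. By the Jacobi identity, any other bracket of at most $l$ members is a fixed linear combination of fields $\delta^{|I|}X_{[I]}$ with $|I|\le lr$.
\end{proof}

Both necessity theorems rest on the following induction on scales.

\begin{lemma}\label{l:scales}
Suppose that for every sufficiently large $R$ there is $\delta_0\in(0,1]$ such that
\begin{equation}\label{e:improve}
h\le\delta\le\delta_0\ \text{ and }\ \beta_R(\delta,h)\le1\qquad\Longrightarrow\qquad\beta_R(\delta,h)\le2^{-R}.
\end{equation}
Then $r(H)\le r$.
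\end{lemma}

\begin{proof}
Let $h=2^{-\nu}\delta_0$. By \eqref{e:hZ}, $\beta_R(h,h)\le Ch\le1$ for large $\nu$. Since $G_{2\delta,h}\le G_{\delta,h}$, we have $\beta_R(2\delta,h)\le2^R\beta_R(\delta,h)$. Applying \eqref{e:improve} $\nu$ times, we get $\beta_R(\delta_0,h)\le1$. That is, for $r<|I|\le R$,
\[
\delta_0^{2|I|}\langle\xi,X_{[I]}\rangle^2\le\sum_{|J|\le r}\delta_0^{2|J|}\langle\xi,X_{[J]}\rangle^2+h^2\sum_i\langle\xi,E_i\rangle^2 .
\]
Let $\nu\to\infty$. As $R$ is arbitrarily large, \eqref{e:type} follows.
\end{proof}

\subsection{Uniform Rothschild--Stein estimates}\label{s:RS}
We use the following theorem of Rothschild and Stein \cite[Theorem 16]{RS}; see also \cite{BB}. Let $U$ be a finite family of smooth real vector fields on an open subset of a Euclidean space, whose iterated brackets span every tangent space. Let $k\ge0$ and $1<p<\infty$. Then, for smooth $u$ supported in a fixed compact set,
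\begin{equation}\label{e:RS}
\|u\|^U_{k+2,p}\le C\Bigl(\bigl\|\textstyle\sum_jU_j^2u\bigr\|^U_{k,p}+\|u\|^U_{k+1,p}\Bigr).
\end{equation}
We need the constant to be uniform in $U$. This follows from the statement itself, by the device used for the general curve lemma in \cite{KM}.

Fix $\theta\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ on $[-\frac18,\frac18]$, and a nonzero $\chi\in C_c^\infty(-\frac18,\frac18)$. For $\nu\ge1$, put
\begin{equation}\label{e:theta}
\theta_\nu(z)=\theta\bigl(\nu^2(z-1/\nu)\bigr),\qquad\chi_\nu(z)=\chi\bigl(\nu^2(z-1/\nu)\bigr).
\end{equation}
The $\theta_\nu$ have disjoint supports.

\begin{lemma}\label{l:RS}
Consider a set of families $U$ on $B_\eta$, of fixed size, which is bounded in every $C^l(B_\eta)$. Suppose that $\sum_{|J|\le r}\langle\xi,U_{[J]}\rangle^2\ge c|\xi|^2$ with fixed $r$ and $c>0$. Then \eqref{e:RS} holds for $u\in C_c^\infty(B_{3\eta/4})$ with a constant independent of $U$.
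\end{lemma}

\begin{proof}
Suppose not. By the Arzel\`a--Ascoli theorem, we can find families $U^\nu$ in the set, with best constants $C_\nu\ge2^\nu$, and a smooth family $U^\infty$ with $\|U^\nu-U^\infty\|_{C^\nu}\le2^{-\nu}$. The fields
\[
\widetilde U_j=U_j^\infty+\sum_\nu\theta_\nu(z)\,(U_j^\nu-U_j^\infty)
\]
are smooth on $B_\eta\times\mathbb R$. Together with $\partial_z$, they are bracket-generating for small $|z|$. For large $\nu$, apply \eqref{e:RS} for this single family to $u(v)\chi_\nu(z)$. On the support of this function, $\widetilde U_j=U_j^\nu$. We obtain $C_\nu\le C\nu^{2k+4}$, a contradiction.
\end{proof}

\subsection{Examples}\label{s:examples}
Let $M=(\mathbb R/2\pi\mathbb Z)^4$, with coordinates $(x,y,z,w)$ and Lebesgue measure, and let $X_1=\partial_x$.

1. \emph{Finite type without finite generation.} Let $X_2=\partial_y+a\,\partial_w$, where
\[
a=b(z)e^{\tau(z)\sin x},\qquad b(z)=e^{-1/\sin^2z},\qquad\tau(z)=2+\sin(1/\sin z),
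\]
and $a=0$ where $\sin z=0$. The module $\mathcal F$ is spanned by $X_1$, $X_2$ and the fields $(\partial_x^ja)\partial_w$, $j\ge1$. Since $1\le\tau\le3$, we have $|\partial_x^ja|\le C_jb\le C_j'(|\partial_xa|+|\partial_x^2a|)$. So $r(H)\le3$.

If $\mathcal F$ were finitely generated, we would have $\partial_x^{k+1}a=\sum_{j=1}^kf_j\partial_x^ja$ for some $k$ and smooth $f_j$. At $x=0$ we have $\partial_x^ja=b\,p_j(\tau)$, where $p_j$ is a monic polynomial of degree $j$. Let $z\to0$ along the level sets of $\tau$. This gives $p_{k+1}=\sum_{j\le k}f_j(0)p_j$ on $[1,3]$, which is impossible.

2. \emph{The type can be smaller than the length needed to generate $\mathcal F$.} Let $X_2=a\,\partial_w$ with $a=\sin^2y+\sin^2z+\sin x\sin y\sin z$. Then $\mathcal F$ is generated by the brackets of length at most $3$. It differs from $H$, because $\partial_xa/a$ has no continuous extension to $M$. But $|\partial_x^ja|\le a$ for all $j$. So $r(H)=1$, and \eqref{e:K} holds with $\epsilon=2$.

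3. \emph{Failure of smoothing.} In the notation \eqref{e:theta}, let $X_2=\partial_y+a\,\partial_w$ with the smooth function
\[
a=\sum_{\nu\ge1}2^{-\nu}\theta_\nu(z)\sin\nu x .
\]
Let $f_\nu$ be a ground state of $-\partial_x^2+\sin^2\nu x$ on the circle. Testing on constants shows that its eigenvalue $\lambda_\nu$ lies in $[0,\frac12]$. Then $u_\nu=f_\nu(x)\chi_\nu(z)e^{i2^\nu w}$ satisfies $\Delta_Hu_\nu=\lambda_\nu u_\nu$ and $\|u_\nu\sin\nu x\|^2\le\frac12\|u_\nu\|^2$. Hence
\[
\|[X_1,X_2]u_\nu\|^2=\nu^2\|u_\nu\cos\nu x\|^2\ge\tfrac12\nu^2\|u_\nu\|^2 .
\]
So $[X_1,X_2]\varphi(\Delta_H)$ is unbounded on $L^2$ for every $\varphi\in\mathcal S(\mathbb R)$ with no zero in $[0,\frac12]$.

\section{Proofs of Theorems~\ref{t:suff}--\ref{t:loss}}\label{s:estimates}

We use the notation of Section~\ref{s:family}. No constant below depends on $\delta$, $h$ or the base point. Let $U=U(\delta,h)$ be the family of the fields $\delta X_j$ and $hE_i$, and put
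\[
D=\delta^2\Delta_H,\qquad L=\sum_jU_j^*U_j=D+h^2\Delta_E .
\]
We have $U_j^*U_j=-U_j^2-(\dv_\mu U_j)U_j$, and the functions $\dv_\mu U_j$ are bounded in $C^\infty(M)$.

\begin{propos}\label{p:global}
Let $(\delta,h)$ range over a set for which the families $W(\delta,h)$ form an $\infty$-bounded collection. Then, for $k\ge0$ and $1<p<\infty$,
\[
\|u\|^U_{k+2,p}\le C\bigl(\|Lu\|^U_{k,p}+\|u\|_{L^p}\bigr),\qquad u\in C^\infty(M).
\]
\end{propos}

\begin{proof}
Each member of $W$ is a bracket of at most $r$ members of $U$. By Lemma~\ref{l:chart}, the families $\Psi_x^*U$ therefore satisfy the hypotheses of Lemma~\ref{l:RS}. Apply that lemma to $\zeta\cdot(u\circ\Psi_x)$, where $\zeta\in C_c^\infty(B_{3\eta/4})$ equals $1$ on $B_{\eta/2}$. Raise the result to the power $p$, multiply by $V(x)$, and sum over the cover of Section~\ref{s:charts}. This gives
\[
\|u\|^U_{k+2,p}\le C\bigl(\|Lu\|^U_{k,p}+\|u\|^U_{k+1,p}\bigr).
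\]
The last term contains the commutators with $\zeta$ and the first-order part of $L$.

Taylor's formula along the flow of $U_j$ gives $\|U_ju\|_{L^p}\le C(\sigma\|U_j^2u\|_{L^p}+\sigma^{-1}\|u\|_{L^p})$ for $0<\sigma\le1$. Taking $\sigma$ small proves the case $k=0$. The general case follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:suff}]
Take $r=r(H)$. By \eqref{e:type}, each $\beta_R$ is bounded on $(0,1]^2$. By Lemma~\ref{l:bounded}, the collection of all $W(\delta,h)$ is $\infty$-bounded. Proposition~\ref{p:global} with $\delta=1$ and $h\to0$ gives \eqref{e:max}.

Next let $W=W(1,h)$. Write each bracket as $X_{[I]}=\sum_jG(X_{[I]},W_j)W_j$ and use \eqref{e:coef}. We get $|Pu|\le C\sum_{|K|\le k}|W_Ku|$ at every point. Letting $h\to0$ gives \eqref{e:P}.

For \eqref{e:KS} we use the method of Cheeger, Gromov and Taylor \cite{CGT}. Fix $I$, and an integer $N$ with $2N\ge|I|+nr$. By \eqref{e:Sob} and Proposition~\ref{p:global},
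\[
|u(x)|+|\delta^{|I|}X_Iu(x)|\le CV(x)^{-1/2}\|(1+L)^Nu\|.
\]
So, for even $F\in\mathcal S(\mathbb R)$, the kernel of $\delta^{|I|}X_IF(\sqrt L)$ with respect to $\mu$ is bounded at $(x,y)$ by
\[
C\,V(x)^{-1/2}V(y)^{-1/2}\sup_\lambda\,(1+\lambda^2)^{2N}|F(\lambda)|.
\]
The operator $L$ is elliptic, and its principal symbol is at most $|\xi|_G^2$. Hence $\cos(t\sqrt L)$ propagates with speed at most $1$ for $G$.

Let $F(\lambda)=e^{-\lambda^2}$ and $d=d_G(x,y)$. If $d>2$, we may multiply $\widehat F(t)$ by an even cut-off equal to $0$ for $|t|\le d-2$ and to $1$ for $|t|\ge d-1$, without changing the kernel at $(x,y)$. So, for all $x$ and $y$, the kernel of $\delta^{|I|}X_Ie^{-L}$ is bounded by
\[
C\,V(x)^{-1/2}V(y)^{-1/2}e^{-d^2/5}.
\]
We have $V(y)/V(x)\le e^{Cd}$, and $G$-volumes grow at most exponentially. The integrals of this bound with respect to $d\mu(x)$ and to $d\mu(y)$ are therefore uniformly bounded. Thus $\delta^{|I|}X_Ie^{-L}$ is uniformly bounded on $L^p$ for $1\le p\le\infty$.

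As $h\to0$, we have $L\to D$ on the common core $C^\infty(M)$, so $e^{-L}u\to e^{-D}u$ in $L^2$. The $L^p$ bound passes to this smooth limit by duality. This is \eqref{e:KS} with $t=\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec1}]
If $s<1$, the hypothesis for $Y=X_1,\ldots,X_m$ would make $\Delta_H$ bounded. So $s\ge1$, and we take $r=\lfloor s\rfloor$. Let $k=n+2r$ and $R\ge(k+2)r$, and consider the pairs with $\beta_R(\delta,h)\le1$. By Lemma~\ref{l:bounded}, we may use \eqref{e:Sob} and \eqref{e:test}.

Let $Y=\delta^{|I|}X_{[I]}$ with $r<|I|\le R$. Let $Y'$ be obtained by bracketing $Y$ successively with at most $n$ members of $W$. We claim that
\begin{equation}\label{e:Yprime}
\|Y'f\|\le C\delta^{r+1-s}\|f\|^W_{2r,2},\qquad f\in C^\infty(M).
\end{equation}
If some $hE_i$ occurs, then $|Y'f|\le C\delta^{r+1}\sum_i|hE_if|$, and the claim holds. Otherwise $Y'=\delta^dZ$, where $d\ge r+1$ and $Z$ lies in a fixed finite subset of $\mathcal F$. The claim then follows from the hypothesis, because $(1+\lambda)^{s/2}\le\delta^{-s}(1+\delta^2\lambda)^r$ for $\lambda\ge0$.

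Now let $\xi\in T_x^*M$ with $|\xi|_G=1$, and take $\psi$ as in \eqref{e:test}. For $|K|\le n$, the operator $W_KY$ is a sum of terms $Y'W_{K'}$ with $|K'|\le n$. By \eqref{e:Sob}, \eqref{e:Yprime} and \eqref{e:test},
\[
|\langle\xi,Y\rangle|=|Y\psi(x)|\le CV(x)^{-1/2}\delta^{r+1-s}\|\psi\|^W_{k,2}\le C'\delta^{r+1-s}.
\]
Thus $\beta_R(\delta,h)\le C'\delta^{r+1-s}$. Since $s<r+1$, Lemma~\ref{l:scales} gives $r(H)\le r$.
\end{proof}

The idea of the proof of Theorem~\ref{t:nec2} is as follows. The $L^1$ estimates force heat to spread at most polynomially, with a fixed exponent. The $L^\infty$ estimates make it almost constant along long orbits of a long bracket. If that bracket is not small, its orbits visit too many disjoint sets.

We begin with the spreading. The use of entropy goes back to Nash \cite{Nash}. Bounds for the Fisher information by $L^1$ norms of derivatives appear in Bobkov \cite{Bob}. For $\lambda>0$ and $z\ge0$, put
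\[
F_\lambda(z)=(z+\lambda)\log(1+z/\lambda)-z .
\]
Then $F_\lambda''(z)=1/(z+\lambda)$, and
\begin{equation}\label{e:F}
\max\bigl(0,\ z\log(z/\lambda)-z\bigr)\le F_\lambda(z)\le z^2/(2\lambda).
\end{equation}

\begin{lemma}\label{l:entropy}
Assume \eqref{e:KS} for $p=1$ and $|I|\le3$. There is an integer $N\ge1$ such that, for measurable $0\le f\le1$, $\lambda>0$ and $0<t_0\le t\le1$,
\[
\int F_\lambda(e^{-t\Delta_H}f)\,d\mu\ge\int F_\lambda(e^{-t_0\Delta_H}f)\,d\mu-N\log(t/t_0)\int f\,d\mu .
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $f$ is smooth. Put $u=e^{-t\Delta_H}f$.

Let $\phi\ge0$ be smooth on $[-1,1]$, and let $b=\sup|\phi''|$. We have $|s\phi'(0)|\le\phi(0)+bs^2/2$ for $|s|\le1$. Optimizing in $s$ gives $\phi'(0)^2\le3\phi(0)(\phi(0)+b)$. Hence
\[
\frac{\phi'(0)^2}{\phi(0)+\lambda}\le3\phi(0)+3\int_{-1}^1\bigl(|\phi''|+|\phi'''|\bigr)\,ds .
\]
Apply this to $\phi(s)=u(e^{s\sqrt tX_j}x)$ and integrate in $x$. The flows have bounded Jacobians, so
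\[
t\int\frac{(X_ju)^2}{u+\lambda}\,d\mu\le C\bigl(\|u\|_{L^1}+t\|X_j^2u\|_{L^1}+t^{3/2}\|X_j^3u\|_{L^1}\bigr)\le C'\|f\|_{L^1}.
\]
Finally, $\frac d{dt}\int F_\lambda(u)\,d\mu=-\sum_j\int(X_ju)^2(u+\lambda)^{-1}d\mu$. Integrate from $t_0$ to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec2}]
Take $N$ from Lemma~\ref{l:entropy}, and put $r=24N$ and $k=n+2r+2$. Fix $R\ge(k+2)r$. We verify \eqref{e:improve}. Consider the pairs with $h\le\delta$ and $\beta_R(\delta,h)\le1$; Lemma~\ref{l:chart} applies to them. From now on constants may depend on $R$, whereas $N$ does not. Put $T_\tau=e^{-\tau D}$.

\emph{Step 1: all brackets are bounded.} By \eqref{e:KS} and contractivity, $\delta^{|I|}X_{[I]}T_\tau$ has norm at most $C_I(1+\tau^{-|I|/2})$ on $L^\infty$, for all $I$ and all $\tau>0$. For smooth $f$ we have
\[
f=\frac1{(r-1)!}\int_0^\infty\tau^{r-1}e^{-\tau}\,T_\tau(1+D)^rf\,d\tau .
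\]
Hence $\|\delta^{|J|}X_{[J]}f\|_{L^\infty}\le C\|(1+D)^rf\|_{L^\infty}$ for $|J|\le r$. Apply this to $T_\tau f$, and use \eqref{e:C1} for the fields $hE_i$. We get
\[
|d(T_\tau f)|_G\le C\bigl(\|(1+D)^rf\|_{L^\infty}+h\|f\|_{C^1(M)}\bigr),\qquad0\le\tau\le1.
\]
For $f=D\psi$, with $\psi$ as in \eqref{e:test}, the right side is bounded. Since $\psi-T_\sigma\psi=\int_0^\sigma T_\tau D\psi\,d\tau$, there is a fixed $\sigma>0$ such that $|d(\psi-T_\sigma\psi)|_G\le\frac12$.

Let $Y=\delta^{|I|}X_{[I]}$, with $I$ arbitrary, and let $x\in M$. Choose $\xi$ in \eqref{e:test} with $\langle\xi,Y\rangle=|Y(x)|_G$. Then
\[
|Y(x)|_G=Y\psi(x)\le|YT_\sigma\psi(x)|+\tfrac12|Y(x)|_G .
\]
So $|Y|_G\le C_I$. By Lemma~\ref{l:bounded}, our collection is $\infty$-bounded.

\emph{Step 2: disjoint translates.} Suppose that $\beta_R(\delta,h)>2^{-R}$. Choose $x_0$ and $Y=\delta^{|I|}X_{[I]}$, with $r<|I|\le R$, such that $|Y(x_0)|_G>2^{-R}$. By Step 1 and \eqref{e:Lie}, the map $e^{sY}$ is $e^{C|s|}$-Lipschitz for $G$, and $|Y|_G^2$ has bounded $G$-gradient. So by \eqref{e:balls} we can fix $\eta_1>0$ with
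\[
2^{-R-1}\le|Y|_G\le1\quad\text{on }A=B_G(x_0,\eta_1),
\]
and with $B_G(x,3\eta_1)\subset\Psi_x(B_{\eta/2})$ for all $x$.

Let $S_n\ge3\sqrt n\,2^{R+1}$ be a large integer, to be fixed in Step 4. Choose integers $S_n<S_{n-1}<\dots<S_1$ with
\begin{equation}\label{e:S}
3\sqrt n\,S_i^2e^{CS_i^2}<\eta_1S_{i-1},\qquad2\le i\le n,
\end{equation}
where $C$ is the constant in the Lipschitz bound. We claim that, if $\delta$ is small in terms of $S_1$, then $A$ is covered by the sets
\[
A_i=\{x\in A:\ e^{sY}x\notin A\ \text{ for all }s\in[S_i,S_i^2]\},\qquad 1\le i\le n.
\]

Let $x\in A$. Choose a $G$-orthonormal basis $e_1,\ldots,e_n$ of $T_xM$ which is orthogonal for the Euclidean metric, with $|e_1|\ge\dots\ge|e_n|$. Write $Y(x)=\sum y_je_j$. Let $i$ be the first index with $|y_i|\ge3/S_i$; it exists by the choice of $S_n$. By \eqref{e:frame}, there is a vector field $Z=\sum w_jW_j$ with constant coefficients such that $Z(x)=\sum_{j<i}y_je_j$ and $|w|=|Z(x)|_G$. Thus $w=0$ if $i=1$, and $|w|\le3\sqrt n/S_{i-1}$ otherwise. Put $Y'=Y-Z$. Then
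\[
Y'(x)=\sum_{j\ge i}y_je_j,\qquad|Y'(x)|\le|e_i| .
\]

Suppose that $e^{sY}x\in A$ for some $s\in[S_i,S_i^2]$. The curve $s'\mapsto e^{(s-s')Y}e^{s'Y'}x$, $0\le s'\le s$, joins $e^{sY}x$ to $e^{sY'}x$. Its $G$-length is at most $se^{Cs}|w|$, which is less than $\eta_1$ by \eqref{e:S}. So $e^{sY'}x\in B_G(x,3\eta_1)$, and therefore
\[
e^{sY'}x=e^{Z_v}x\qquad\text{with }|Z_v(x)|_G\le|v|\le1 .
\]
Since $h\le\delta$, the Euclidean Lipschitz constants of $sY'$ and $Z_v$ are at most $\ell=C\delta S_1^2$. Take $\delta$ so small that $4\ell S_1^2\le1$. By \eqref{e:flow},
\[
|sY'(x)-Z_v(x)|\le\ell\bigl(s|Y'(x)|+|Z_v(x)|\bigr).
\]
It follows that $|sY'(x)-Z_v(x)|\le4\ell s|Y'(x)|\le|e_i|$. Now take the component along $e_i$. The corresponding coefficient of $Z_v(x)$ has modulus at most $1$, so $s|y_i|\le2$. But $s|y_i|\ge3$. This contradiction proves the claim.

The sets $A_i$ are closed in $A$, hence measurable. Choose $i$ with $\mu(A_i)\ge\mu(A)/n$, and put $A'=A_i$ and $S=S_i$. Then the sets $e^{jSY}A'$, $1\le j\le S$, are pairwise disjoint.

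\emph{Step 3: a lower bound for the heat remaining in $A'$.} Let $u_\tau=T_\tau1_{A'}$. We show that
\begin{equation}\label{e:lower}
\int_{A'}u_\tau\,d\mu\ge c\,\tau^{-2N}\mu(A'),\qquad2\le\tau\le\delta^{-2},
\end{equation}
where $c>0$ does not depend on the $S_i$.

The set $\Omega=\Psi_{x_0}(B_\eta)$ satisfies $\mu(\Omega)\le C_1\mu(A')$. There is $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, $\zeta=1$ on $A$, and $|D\zeta|\le C$. So, for a fixed $\tau_0\in(0,1]$,
\[
\int_\Omega u_{\tau_0}\,d\mu\ge\int_{A'}T_{\tau_0}\zeta\,d\mu\ge\tfrac34\mu(A').
\]
Hence the integral of $u_{\tau_0}$ over the set $\{u_{\tau_0}\ge1/(4C_1)\}$ is at least $\frac12\mu(A')$. Define $\lambda$ by
\[
\log\frac1{4C_1\lambda}=3+2N\log\frac\tau{2\tau_0}.
\]
By \eqref{e:F}, $\int F_\lambda(u_{\tau_0})\,d\mu\ge\bigl(1+N\log\frac{\tau}{2\tau_0}\bigr)\mu(A')$. Lemma~\ref{l:entropy} then gives $\int F_\lambda(u_{\tau/2})\,d\mu\ge\mu(A')$. Using \eqref{e:F} again,
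\[
\int_{A'}u_\tau\,d\mu=\|u_{\tau/2}\|^2\ge2\lambda\,\mu(A').
\]
This is \eqref{e:lower}.

\emph{Step 4: conclusion.} Take $\tau=S^{1/(4N)}$. Then $2\le\tau\le\delta^{-2}$ if $S_n$ is large and $\delta$ is small. By \eqref{e:KS}, the norm of $YT_\tau$ on $L^\infty$ is at most $C\tau^{-r/2}=CS^{-3}$. Approximate $1_{A'}$ in $L^2$ by smooth functions with values in $[0,1]$. We get $|u_\tau\circ e^{jSY}-u_\tau|\le C/S$ almost everywhere, for $1\le j\le S$.

For small $\delta$, the Jacobians of the maps $e^{jSY}$ with respect to $\mu$ are at least $\frac12$, because $\dv_\mu Y=O(\delta)$. By Step 2 and \eqref{e:lower},
\[
\mu(A')=\int_Mu_\tau\,d\mu\ge\frac12\sum_{j=1}^S\int_{A'}u_\tau\circ e^{jSY}\,d\mu\ge\frac12\bigl(cS^{1/2}-C\bigr)\mu(A').
\]
Here $c$ and $C$ do not depend on the $S_i$. So we can fix $S_n$ so large that this inequality is false for all $S\ge S_n$. This fixes $S_{n-1},\ldots,S_1$. It then fixes a number $\delta_0$ below which all our smallness conditions on $\delta$ hold. Thus \eqref{e:improve} holds, and $r(H)\le24N$ by Lemma~\ref{l:scales}.
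\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loss}]
The cases $k=0,1$ are immediate. Assume the theorem for $k$ and $k+1$, and fix $\epsilon>0$. Choose an integer $r\ge(k+2)/\epsilon$, and put $\delta=h^{1/r}$. This amounts to giving the $E_i$ the weight $r$, as in the weighted setting of \cite{NSW,AMY}. By \eqref{e:hZ}, every $\beta_R$ is bounded on these pairs $(\delta,h)$, whatever $H$ is. So Proposition~\ref{p:global} applies.

Let $\mathcal A$ be the set of families $(A_h)_{0<h\le1}$ such that $h^lA_h$ is bounded in the ordinary class $\Psi^{-l}_{1,0}(M)$ for every real $l\ge0$. Such a family satisfies
\begin{equation}\label{e:A}
\|A_hf\|\le Ch^{-\epsilon}\|f\|_{H^{-\epsilon}(M)}.
\end{equation}
The set $\mathcal A$ is stable under commutators with fixed vector fields, and under multiplication by smooth functions, by $\delta$ and by $hE_i$. It contains $J_h=\kappa(h^2\Delta_E)$, where $\kappa\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$; see \cite[Chapter XII]{Tay}.

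Let $\mathcal A_j$ consist of the sums $\sum_{|K|\le j}A_{K,h}X_K$ with $(A_{K,h})\in\mathcal A$. Commuting vector fields to the right, we find
\[
U_i\mathcal A_j\subset\mathcal A_{j+1},\qquad[X_I,J_h]\in\mathcal A_{|I|-1},\qquad LJ_h-\delta^2J_h\Delta_H\in\mathcal A_1 .
\]
Let $|I|=k+2$. Apply Proposition~\ref{p:global} to $J_hu$ with $p=2$. By these relations, \eqref{e:A} and the induction hypothesis,
\begin{align*}
\delta^{k+2}\|J_hX_Iu\|&\le Ch^{-\epsilon}\Bigl(\sum_{|K|\le k}\|X_K\Delta_Hu\|_{H^{-\epsilon}(M)}+\sum_{|K|\le k+1}\|X_Ku\|_{H^{-\epsilon}(M)}\Bigr)\\
&\le C'h^{-\epsilon}\|(1+\Delta_H)^{(k+2)/2}u\| .
\end{align*}
We have $\delta^{k+2}\ge h^\epsilon$. A dyadic decomposition of the spectrum of $\Delta_E$ gives $\|f\|_{H^{-3\epsilon}(M)}\le C\sup_{0<h\le1}h^{2\epsilon}\|J_hf\|$. Hence
\[
\|X_Iu\|_{H^{-3\epsilon}(M)}\le C\|(1+\Delta_H)^{(k+2)/2}u\| .
\]
As $\epsilon>0$ is arbitrary, the theorem holds for $k+2$.
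\end{proof}

\end{document}
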